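\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\uOmega}{\underline{\Omega}}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fac}{Fac}

\begin{document}
\title[Toric strict higher Du Bois singularities]{Boundedness and classification for\\ toric strict higher Du Bois singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
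We prove that in each dimension only finitely many toric singularities are strict-$1$-Du Bois. They are cut out by squarefree binomials, and the isolated ones are exactly the cones over Segre products of two projective spaces. In the other direction, every unimodular toric singularity is strict-$1$-Du Bois. This gives a large class beyond local complete intersections to which Ning's theorems on deformations, local freeness and base change apply. We also show that a strict-$2$-Du Bois complete intersection in a toroidal variety is a local complete intersection.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complex variety $X$ is \emph{strict-$m$-Du Bois} if the natural maps $\Omega^p_X\to\uOmega^p_X$ from K\"ahler differentials to the graded pieces of the Du Bois complex are quasi-isomorphisms for $p\le m$. For local complete intersections (lci), this is the usual higher Du Bois condition \cite{MOPW23,JKSY22,FL24}. For other varieties there are several weaker notions \cite{SVV23}. Ning \cite{Nin26} showed that the strict condition is stable under deformations and gives local freeness and base change, while deformations and base change already fail for $1$-Du Bois singularities.

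Much less is known about which singularities satisfy it. In 2025, no strict-$1$-Du Bois variety outside the lci setting was known \cite{She25}. The examples found since are generic determinantal varieties \cite{KPR26}, also obtained by Chen--Dirks--Olano, and cones over $\mathrm{Gr}(2,n)$; see \cite[\S 1]{Nin26}. This leaves three basic questions.

\smallskip
{\bf Boundedness}. In a fixed dimension, do strict-$1$-Du Bois singularities have bounded embedding dimension? Can they be classified?

\smallskip
{\bf Existence}. Is there a systematic source of examples that are not lci?

\smallskip
{\bf Higher degrees}. Does the strict-$m$-Du Bois condition force a singularity to be lci once $m$ is large?

\smallskip
We answer these questions for toric singularities, giving an explicit classification in the isolated case. We do not answer them for arbitrary singularities. Toric varieties are a natural test case: their Du Bois complexes are reflexive sheaves, so they are weakly-$m$-Du Bois for every $m$, and the only issue is strictness itself.

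\subsection{Boundedness}

Our main result is the following finiteness theorem.

\begin{theorem}[$=$ Theorem \ref{thm_bounded}]
Let $X$ be a $d$-dimensional affine toric variety with a torus-fixed point. Suppose $X$ is strict-$1$-Du Bois. Then $X$ is cut out in $\bbA^N$, for some $N<2^d$, by differences of squarefree monomials. In particular, there are only finitely many such $X$ for each $d$.
\end{theorem}

No $\mathbb Q$-Gorenstein assumption is made, and the singular locus is arbitrary. The statement is false for $1$-Du Bois singularities; see Remark \ref{rem_sharp}. For isolated singularities we obtain the complete list.

\begin{theorem}[$=$ Theorem \ref{thm_isolated}]
An isolated singular point of a toric variety is strict-$1$-Du Bois if and only if it is the vertex of the cone over the Segre embedding of $\bbP^r\times\bbP^s$, for some $r,s\ge1$.
\end{theorem}

These cones are the rank-one determinantal varieties, so the ``if'' direction is contained in \cite[Theorem A]{KPR26}. The converse is new.

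\subsection{Existence}

Non-isolated examples are much more numerous. A finite spanning set of a lattice $M$ is \emph{unimodular} if each of its maximal linearly independent subsets is a basis of $M$. Such sets represent the regular matroids.

\begin{theorem}[$=$ Theorem \ref{thm_unimodular}]
Let $S$ be a monoid generated by a unimodular set spanning a strictly convex cone. Then $\Spec\bbC[S]$ is strict-$1$-Du Bois.
\end{theorem}

For example, every connected bipartite graph gives a strict-$1$-Du Bois singularity. In dimension $d$ these realize every embedding dimension $N$ with $d\le N\le\lfloor (d+1)^2/4\rfloor$, and they are not lci when $N\ge 2d$. The theorems of \cite{Nin26} apply to all of them (Corollary \ref{cor_families}).

\subsection{Higher degrees}

Strict-$2$-Du Bois toric varieties are smooth. Combining this with Ning's deformation theorem gives a statement about singularities that need not be toric.

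\begin{corollary}[$=$ Corollary \ref{cor_ci}]
Let $Z$ be locally cut out by a regular sequence in a toroidal variety $X$. If $Z$ is strict-$2$-Du Bois, then $X$ is smooth along $Z$. In particular, $Z$ is lci.
\end{corollary}

\smallskip
The weight decomposition of K\"ahler differentials on toric varieties has been used before, to study their torsion \cite{Alt96} and $K$-theory \cite{CHWW09}. The closest work is that of Haesemeyer and Henderson-Walshe \cite{HH26}, who prove that $K_2$-regular toric varieties are smooth. Through the dictionary in \cite{She25}, their theorem implies the smoothness of strict-$2$-Du Bois toric varieties, and we do not claim that statement as new. Our main input is Proposition \ref{prop_key}, which describes the degrees of the minimal equations of a strict-$1$-Du Bois toric variety.

\subsection*{Paper outline}

Section \ref{sec_prelim} recalls the results we use. Section \ref{sec_kahler} translates strictness into a condition on factorizations in a monoid and proves Proposition \ref{prop_key}. Section \ref{sec_bounded} deduces boundedness, and Section \ref{sec_isolated} treats isolated singularities. Section \ref{sec_unimodular} constructs the unimodular examples and gives the applications to families. Section \ref{sec_examples} shows the limits of these results.

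\section{Preliminaries}\label{sec_prelim}

A variety is a reduced scheme of finite type over $\bbC$. Toric varieties are normal.

\begin{notation}\label{not_toric}
Let $M$ be a lattice of rank $d$ and let $C\subseteq M_\bbR$ be a strictly convex rational polyhedral cone of dimension $d$. Put
\[
S=C\cap M,\qquad X_S=\Spec\bbC[S].
\]
We write $\chi^u$ for the monomial corresponding to $u\in S$, and call the torus-fixed point of $X_S$ the origin. Let $A\subset S$ be the Hilbert basis, that is, the set of nonzero elements that are not sums of two nonzero elements of $S$. Then
\[
\bbC[S]=\bbC[x_a:a\in A]/I_S,
\]
and $|A|$ is the embedding dimension at the origin. For $u\in S$, let $F_u$ be the smallest face of $C$ containing $u$, and let $V_u\subseteq M_\bbC$ be its complex span.
\end{notation}

A variety is \emph{toroidal} if at each closed point it is \'etale locally isomorphic to some $X_S$ at the origin. Every toric variety is toroidal. The strict-$m$-Du Bois condition is open and \'etale local. Its locus on $X_S$ is torus-invariant, so it holds on $X_S$ if and only if it holds at the origin.

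\begin{theorem}[{\cite[\S4]{Dan78}, \cite[V.4]{GNPP88}}]\label{thm_danilov}
For every $p$, the complex $\uOmega^p_{X_S}$ is quasi-isomorphic to the reflexive hull $\Omega^{[p]}_{X_S}$ of $\Omega^p_{X_S}$, and
\[
\Gamma(X_S,\Omega^{[p]}_{X_S})=\bigoplus_{u\in S}\chi^u\cdot\textstyle\bigwedge^pV_u.
\]
The natural map from $\Omega^p_{X_S}$ sends $\chi^v\,d\chi^{a_1}\wedge\dots\wedge d\chi^{a_p}$ to $\chi^{v+a_1+\dots+a_p}\,a_1\wedge\dots\wedge a_p$.
\end{theorem}

Thus $X_S$ is strict-$m$-Du Bois if and only if $\Omega^p_{X_S}$ is reflexive for all $p\le m$. The next theorem is used only for the applications in Section \ref{sec_unimodular}.

\begin{theorem}[{\cite[\S\S6--8]{Nin26}}]\label{thm_ning}
Let $Z$ be a strict-$m$-Du Bois variety.
\begin{enumerate}
\item If $Z$ is a Cartier divisor in a variety $X$, then $X$ is strict-$m$-Du Bois near $Z$.
\item If $Z=X_b$ is a fiber of a flat morphism from a variety $X$ to a smooth curve $B$, then the right relative Du Bois complex satisfies $\uOmega^{p,+}_{X/B}\otimes^{\mathbf L}\mathcal O_Z\simeq\uOmega^p_Z$ for $p\le m$.
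\item If $Z=X_b$ is a closed fiber of a flat proper morphism $f:X\to B$ of finite type $\bbC$-schemes, then near $b$ the sheaves $R^if_*\Omega^p_{X/B}$ are locally free and commute with base change for all $i$ and all $p\le m$.
\end{enumerate}
\end{theorem}

\section{K\"ahler differentials and factorizations}\label{sec_kahler}

\begin{definition}
A \emph{factorization} of $u\in S$ is an element of the finite nonempty set
\[
\Fac(u)=\Big\{\alpha\in\bbN^A:\sum_{a\in A}\alpha_aa=u\Big\}.
\]
It is \emph{squarefree} if $\alpha_a\le1$ for all $a$. Put $A_u=\{a\in A:u-a\in S\}$. This is the union of the supports of the factorizations of $u$, and it is contained in $F_u$. Let $D_u\subseteq\bbC^{A_u}$ be the span of the differences $\alpha-\beta$ with $\alpha,\beta\in\Fac(u)$. Sending the basis vector $e_a$ to $a$ defines a linear map
\[
\gamma_u:\bbC^{A_u}/D_u\to V_u.
\]
\end{definition}

\begin{lemma}\label{lem_criterion}
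$X_S$ is strict-$1$-Du Bois if and only if $\gamma_u$ is bijective for every $u\in S$.
\end{lemma}

\begin{proof}
Consider the $M$-graded conormal sequence
\[
I_S\xrightarrow{\ d\ }\bigoplus_{a\in A}\bbC[S]\,dx_a\to\Omega^1_{\bbC[S]}\to0.
\]
In degree $u$, the middle term has the basis $e_a=\chi^{u-a}dx_a$ with $a\in A_u$. The degree-$u$ part of $I_S$ is spanned by the binomials $x^\alpha-x^\beta$ with $\alpha,\beta\in\Fac(u)$, and
\[
d(x^\alpha-x^\beta)=\sum_a(\alpha_a-\beta_a)e_a.
\]
Hence the degree-$u$ part of $\Omega^1_{\bbC[S]}$ is $\bbC^{A_u}/D_u$. By Theorem \ref{thm_danilov}, the map $\Omega^1_{X_S}\to\uOmega^1_{X_S}$ is $\gamma_u$ in this degree.
\end{proof}

\begin{lemma}\label{lem_faces}
Suppose $X_S$ is strict-$1$-Du Bois.
\begin{enumerate}
\item $X_{S\cap F}$ is strict-$1$-Du Bois for every face $F$ of $C$.
\item $A$ is the set of primitive generators of the extremal rays of $C$.
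\end{enumerate}
\end{lemma}

\begin{proof}
The Hilbert basis of $S\cap F$ is $A\cap F$, and for $u\in S\cap F$ the map $\gamma_u$ is the same for $S$ and for $S\cap F$. This gives (1). For $a\in A$ we have $A_a=\{a\}$, so the surjectivity of $\gamma_a$ gives $\dim F_a=1$. Each extremal ray contains exactly one element of $A$, namely its primitive generator. This gives (2).
\end{proof}

\subsection{Minimal equations}

Join two elements of $A_u$ by an edge if they lie in the support of a common factorization of $u$. The support of each factorization lies in one connected component of this graph, and each component contains the support of a factorization. As is customary for monoids, we call $u$ a \emph{Betti element} if there are at least two components. The following fact is standard.

\begin{lemma}\label{lem_betti}
$I_S$ is generated by the binomials $x^\alpha-x^\beta$, where $\alpha$ and $\beta$ are factorizations of the same Betti element. In particular, if $X_S$ is singular, then $S$ has a Betti element.
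\end{lemma}

\begin{proof}
Fix an integral linear function that is positive on $C\setminus\{0\}$, and use induction on its value at $u$. If $u$ is not a Betti element, any two factorizations of $u$ are linked by a chain of factorizations in which consecutive supports meet. If $a$ lies in the supports of both $\alpha$ and $\beta$, then $x^\alpha-x^\beta$ is $x_a$ times an element of $I_S$ of degree $u-a$, to which the induction hypothesis applies.
\end{proof}

\begin{proposition}\label{prop_key}
Suppose $X_S$ is strict-$1$-Du Bois. Let $u$ be a Betti element, let $A^1,\dots,A^r$ be the components of $A_u$, and let $V^i$ be the span of $A^i$. Then:
\begin{enumerate}
\item Each $V^i$ contains $\bbC u$ as a proper subspace, and
\[
V_u/\bbC u=\bigoplus_{i=1}^rV^i/\bbC u.
\]
\item Every factorization of $u$ is squarefree.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $A^i$ supports a factorization, we have $u\in V^i$. If $V^i=\bbC u$, then $u$ is proportional to an element of $A$. By Lemma \ref{lem_faces}(2), $F_u$ is then a ray and $|A_u|=1$, which contradicts $r\ge2$.

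The $V^i$ span $V_u$ because $\gamma_u$ is surjective. To see that the sum is direct modulo $u$, let $v_i\in V^i$ satisfy $\sum v_i\in\bbC u$. After changing $v_1$ by a multiple of $u$, we may assume $\sum v_i=0$. Lift each $v_i$ to $\tilde v_i\in\bbC^{A^i}$. Since $\gamma_u$ is injective, $\sum\tilde v_i$ lies in $D_u$. Now consider the composition
\[
\pi_i:\bbC^{A_u}\to\bbC^{A^i}\to V^i
\]
of the coordinate projection with $e_a\mapsto a$. It sends each factorization of $u$ either to $u$ or to $0$, so $\pi_i(D_u)\subseteq\bbC u$. Therefore
\[
v_i=\pi_i\Big(\sum_j\tilde v_j\Big)\in\bbC u.
\]
This proves (1). Since $r\ge2$, it also shows that $V^i\ne V_u$ for every $i$.

For (2), suppose $\alpha\in\Fac(u)$ has $\alpha_a\ge2$, where $a\in A^i$. Put $u'=u-a$. The factorization $\alpha-e_a$ of $u'$ has the same support as $\alpha$. The smallest face containing this support equals both $F_u$ and $F_{u'}$, so $V_{u'}=V_u$. If $b\in A_{u'}$, then $u-a-b\in S$, so $a$ and $b$ occur in a common factorization of $u$. Hence $A_{u'}\subseteq A^i$. The surjectivity of $\gamma_{u'}$ now gives $V^i=V_u$, a contradiction.
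\end{proof}

\section{Boundedness}\label{sec_bounded}

We combine Proposition \ref{prop_key} with the classical pigeonhole argument modulo $2$ for lattice points in convex sets.

\begin{theorem}\label{thm_bounded}
Suppose $X_S$ is strict-$1$-Du Bois of dimension $d$.
\begin{enumerate}
\item $I_S$ is generated by differences of squarefree monomials.
\item Reduction modulo $2$ embeds $A$ in $(M/2M)\setminus\{0\}$. In particular, $|A|<2^d$.
\end{enumerate}
Consequently, there are only finitely many strict-$1$-Du Bois toroidal singularities of dimension $d$, up to \'etale equivalence.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{lem_betti} and Proposition \ref{prop_key}(2).

The elements of $A$ are primitive, so none lies in $2M$. Suppose $a\ne b$ in $A$ are congruent modulo $2M$. Then $u=a+b$ equals $2v$ for some $v\in C\cap M=S$. Choose $\beta\in\Fac(v)$, so that $2\beta$ is a factorization of $u$ that is not squarefree.

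An element of $A$ has only one factorization. Hence $e_a+e_b$ is the only factorization of $u$ that involves $a$ or $b$, and $\{a,b\}$ is a component of $A_u$. The support of $2\beta$ lies in a different component. Thus $u$ is a Betti element, which contradicts Proposition \ref{prop_key}(2). This proves (2).

Finally, a polynomial ring in fewer than $2^d$ variables contains finitely many differences of squarefree monomials, so there are finitely many possibilities for $I_S$.
\end{proof}

\begin{corollary}\label{cor_low}
Suppose $X_S$ is singular and strict-$1$-Du Bois. Then $d\ge3$. If $d=3$, then $C$ has four extremal rays, and their generators, in cyclic order, satisfy $a_1+a_3=a_2+a_4$. That is, $X_S$ is the ordinary double point.
\end{corollary}

\begin{proof}
Let $u$ be a Betti element. Proposition \ref{prop_key}(1) gives $d\ge\dim V_u\ge3$. If $d=3$, it gives $r=2$ and $\dim V^1=\dim V^2=2$. A plane contains at most two extremal rays of $C$, so $|A^1|=|A^2|=2$ by Lemma \ref{lem_faces}(2). The factorizations of $u$ are squarefree, and $u$ does not lie on an extremal ray. Hence each factorization is the sum of the two elements of $A^1$ or of $A^2$.

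It follows that $I_S$ is generated by quadrics, so there is a homomorphism $h:M\to\bbZ$ with $h(A)=\{1\}$. By Theorem \ref{thm_bounded}(2), $A$ embeds in an affine plane of $M/2M$, so $|A|\le4$. Therefore $A=A^1\sqcup A^2$. Since $u$ is interior to $C$, each $A^i$ is a pair of opposite rays.
\end{proof}

The same proposition gives a short proof of the following consequence of \cite{HH26}.

\begin{corollary}\label{cor_two}
A strict-$2$-Du Bois toroidal variety is smooth.
\end{corollary}

\begin{proof}
Suppose $X_S$ is singular and strict-$2$-Du Bois, and let $u$ be a Betti element. In degree $u$, the image of $\Omega^2_{X_S}$ in $\bigwedge^2V_u$ is spanned by the elements $a\wedge b$ with $a,b\in A$ and $u-a-b\in S$. Such $a$ and $b$ lie in the same component of $A_u$. The further image in $\bigwedge^2(V_u/\bbC u)$ is therefore contained in $\bigoplus_i\bigwedge^2(V^i/\bbC u)$. This is a proper subspace by Proposition \ref{prop_key}(1), so $\Omega^2_{X_S}\to\Omega^{[2]}_{X_S}$ is not surjective, a contradiction.
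\end{proof}

\section{Isolated singularities}\label{sec_isolated}

\begin{theorem}\label{thm_isolated}
Suppose the origin is an isolated singular point of $X_S$. Then $X_S$ is strict-$1$-Du Bois if and only if it is the cone over the Segre embedding of $\bbP^r\times\bbP^s$ for some $r,s\ge1$.
\end{theorem}

\begin{proof}
The Segre cones are strict-$1$-Du Bois by \cite{KPR26}, or by Example \ref{ex_graphs} below. Conversely, suppose $X_S$ is strict-$1$-Du Bois, and let $P$ be a polytope that is a cross-section of $C$. By Lemma \ref{lem_faces}(2), we may identify its vertices with the elements of $A$.

For $a\in A$, the open set $\{\chi^a\ne0\}$ is smooth, so $a$ lies on exactly $d-1$ facets. Thus $P$ is simple. In particular, any two edges at a vertex span a $2$-face. By Lemma \ref{lem_faces}(1) and Corollary \ref{cor_low}, every $2$-face is either a triangle or a quadrilateral whose two pairs of opposite vertices have the same sum in $M$.

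\smallskip
\emph{Step 1: $A$ lies in an affine hyperplane.}
Fix a vertex $a_0$ with neighbors $b_1,\dots,b_{d-1}$. These $d$ vectors are linearly independent, so there is a linear function $h$ equal to $1$ on all of them.

Suppose $h=1$ on a vertex $a$ and on all its neighbors. Let $b$ be a neighbor of $a$, and let $x\ne a$ be a neighbor of $b$. If the $2$-face through $a,b,x$ is a triangle, then $x$ is a neighbor of $a$. Otherwise $a+x=b+y$ for a neighbor $y$ of $a$. In both cases $h(x)=1$. Since the graph of $P$ is connected, $h=1$ on $A$. We now take $P$ to be the convex hull of $A$.

\smallskip
\emph{Step 2: the equation of a facet takes only two values on $A$.}
Let $G$ be a facet, and let $\phi$ be a nonzero linear function that vanishes on $G$ and is nonnegative on $C$. Each vertex $a$ of $G$ has a unique neighbor $a'$ outside $G$. If $a$ and $b$ are adjacent in $G$, the $2$-face through $b,a,a'$ shows that $a'=b'$ or $a+b'=b+a'$. In either case $\phi(a')=\phi(b')$. We may therefore scale $\phi$ so that $\phi(a')=1$ for all vertices $a$ of $G$.

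Let $T$ be the set consisting of the vertices $a$ of $G$ and the corresponding vertices $a'$. We claim that $T$ is closed under passing to neighbors. This is clear at a vertex of $G$. Let $x\ne a$ be a neighbor of $a'$. The $2$-face through $a,a',x$ has a second edge at $a$. This edge lies in $G$, and we call its other endpoint $b$. If the face is a triangle, then $x=b$. Otherwise $x$ is a neighbor of $b$ and $a+x=a'+b$, so $\phi(x)=1$ and $x=b'$. This proves the claim. Hence $T=A$ and $\phi(A)=\{0,1\}$.

\smallskip
\emph{Step 3: $P$ is a product of simplices} (cf.\ \cite{KW00}).
Let $\phi_i$ be the normalized equation of the facet through $a_0$ that does not contain $b_i$. Then $\phi_1,\dots,\phi_{d-1}$ are affine coordinates on $\{h=1\}$, with $\phi_i(a_0)=0$ and $\phi_i(b_j)=\delta_{ij}$. The normalized equation of any other facet equals $1$ at $a_0$, and equals $0$ or $1$ at each $b_i$. It therefore has the form
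\[
1-\sum_{i\in J}\phi_i
\]
for a nonempty set $J\subseteq\{1,\dots,d-1\}$. Since $P$ is simple, each $b_i$ lies on exactly one facet of this kind. So the sets $J$ partition $\{1,\dots,d-1\}$, and $P$ is a product of simplices. As $A$ generates $S$, the variety $X_S$ is the cone over a Segre product of projective spaces.

\smallskip
\emph{Step 4: there are exactly two factors.}
If there is one factor, then $X_S$ is smooth. If there are at least three, then $P$ has a $3$-cube as a face. Let $u$ be the sum of two opposite vertices of this cube. Then $u$ has exactly four factorizations, with disjoint supports. Thus $|A_u|=8$, $\dim D_u=3$ and $\dim V_u=4$. So $\gamma_u$ is not injective, contradicting Lemma \ref{lem_criterion}.
\end{proof}

\section{Unimodular singularities and families}\label{sec_unimodular}

\begin{theorem}\label{thm_unimodular}
Suppose the cone $C$ is generated by a unimodular set $U\subset M$. Then $U$ generates $S$, and $X_S$ is strict-$1$-Du Bois.
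\end{theorem}

\begin{proof}
By Carath\'eodory's theorem, each $u\in S$ is a nonnegative real combination of a linearly independent subset of $U$. This subset extends to a basis of $M$, so the coefficients are integers. Hence $U$ generates $S$. It follows that $A\subseteq U$, and that $A$ is unimodular.

Fix $u\in S$ and consider the polytope
\[
P_u=\Big\{\alpha\in\bbR_{\ge0}^A:\sum_a\alpha_aa=u\Big\}.
\]
The support of a vertex of $P_u$ is linearly independent, so the vertex is integral. Thus $P_u$ is the convex hull of $\Fac(u)$.

Since $u$ lies in the relative interior of $F_u$, some point of $P_u$ has support equal to $A\cap F_u$. This has two consequences. First, $A_u=A\cap F_u$, so $\gamma_u$ is surjective. Second, $P_u$ has nonempty interior in the affine space
\[
\Big\{\alpha\in\bbR^{A_u}:\sum_a\alpha_aa=u\Big\}.
\]
The differences of factorizations therefore span all linear relations among the elements of $A_u$, so $\gamma_u$ is injective. We conclude by Lemma \ref{lem_criterion}.
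\end{proof}

\begin{example}\label{ex_graphs}
Let $\Gamma$ be a connected simple bipartite graph with $d+1$ vertices and $N$ edges. Orient every edge from the first part to the second, and assign to the edge $ij$ the vector $\epsilon_i-\epsilon_j$ in the lattice $M\subset\bbZ^{d+1}$ of vectors with coordinate sum zero. The maximal independent sets of these vectors are the spanning trees, and each is a basis of $M$. The sum of the coordinates in the first part equals $1$ on every edge vector. Hence the edge vectors span a strictly convex cone and form its Hilbert basis.

We obtain a strict-$1$-Du Bois singularity of dimension $d$ and embedding dimension $N$. Every value $d\le N\le\lfloor(d+1)^2/4\rfloor$ occurs. The complete bipartite graphs give the Segre cones.

These singularities are not lci when $N\ge2d$. Indeed, a standard graded complete intersection of dimension $d$ and embedding dimension $N$ has $a$-invariant at least $2(N-d)-N\ge0$. On the other hand, the canonical module of $\bbC[S]$ is spanned by the interior monomials, so its $a$-invariant is negative.
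\end{example}

\begin{corollary}\label{cor_families}
Let $Z$ be a toroidal variety whose local models are as in Theorem \ref{thm_unimodular}. Then the three conclusions of Theorem \ref{thm_ning} hold for $Z$ with $m=1$. In particular, if $Z$ is a closed fiber $X_b$ of a flat proper family $f:X\to B$ over a base of finite type, then $R^if_*\Omega^1_{X/B}$ is locally free near $b$ for every $i$. \qed
\end{corollary}

The deformation theorem also transfers our restrictions from toric varieties to their complete intersections.

\begin{corollary}\label{cor_ci}
Let $Z$ be locally cut out by a regular sequence in a toroidal variety $X$.
\begin{enumerate}
\item If $Z$ is strict-$1$-Du Bois, then the local models of $X$ at points of $Z$ satisfy the conclusions of Theorem \ref{thm_bounded}.
\item If $Z$ is strict-$2$-Du Bois, then $X$ is smooth along $Z$, and $Z$ is lci.
\end{enumerate}
\end{corollary}

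\begin{proof}
Locally there is a chain $Z=Z_k\subset\dots\subset Z_0=X$ in which each term is a Cartier divisor in the next. Since $Z$ is reduced, so is each $Z_i$ near $Z$. If $Z$ is strict-$m$-Du Bois, repeated use of Theorem \ref{thm_ning}(1) shows that $X$ is strict-$m$-Du Bois near $Z$. Now apply Theorem \ref{thm_bounded} or Corollary \ref{cor_two}.
\end{proof}

\section{Limits of the results}\label{sec_examples}

\begin{remark}\label{rem_sharp}
Strictness is essential in Theorem \ref{thm_bounded}. By Theorem \ref{thm_danilov}, every toric variety that is smooth in codimension two is $1$-Du Bois in the sense of \cite{SVV23}. The cones over the Veronese embeddings of $\bbP^2$ are such threefolds, and their embedding dimensions are unbounded. Torsion-freeness of $\Omega^1$ alone does not give finiteness either, since it holds for all the surfaces $xy=z^n$.
\end{remark}

The converse of Theorem \ref{thm_unimodular} is false.

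\begin{proposition}
Let $d\ge4$, let $M\subset\bbZ^d$ be the lattice of vectors with even coordinate sum, and let $C$ be generated by the vectors $\epsilon_i+\epsilon_j$ with $i\ne j$. Then $X_S$ is strict-$1$-Du Bois of embedding dimension $\binom d2$. Its Hilbert basis is not unimodular if $d\ge6$.
\end{proposition}

\begin{proof}
Write $2s$ for the coordinate sum of $u\in M$. Every $u\in S$ satisfies $0\le u_i\le s$ for all $i$. Conversely, if $u\ne0$ satisfies these inequalities, subtracting $1$ from its two largest coordinates preserves them. So the inequalities define $S$, and the vectors $\epsilon_i+\epsilon_j$ form the Hilbert basis. We regard these vectors as the edges of a complete graph.

Fix $u\ne0$ in $S$, and let $J$ be its support. If $u_v=s$ for some $v$, then $F_u$ is generated by the edges $vj$ with $j\in J\setminus\{v\}$. These are linearly independent and make up $A_u$, so $\gamma_u$ is bijective.

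Suppose instead that $u_i<s$ for all $i$. Then $|J|\ge3$, the set $A_u$ consists of all edges within $J$, and these span $V_u=\bbC^J$. So $\gamma_u$ is surjective. For injectivity, we argue dually. Let $\psi$ be a function on $A_u$ that has the same sum over every factorization of $u$. We must show that $\psi$ is the restriction of a linear function. This is clear if $|J|=3$, so assume $|J|\ge4$.

Put $H=\{i:u_i=s-1\}$. For every four-element set $Q$ with $H\subseteq Q\subseteq J$, we have $u-\sum_{i\in Q}\epsilon_i\in S$. Hence $\psi$ has the same sum over the three perfect matchings of $Q$. If $s=2$, then $|J|=4$ and $Q=J$ is such a set. If $s\ge3$, then $|H|\le2$, because $3(s-1)+1>2s$. In either case, there are distinct $v,w\in J$ such that
\[
\psi_{vw}+\psi_{ij}=\psi_{vi}+\psi_{wj}=\psi_{vj}+\psi_{wi}
\]
for all distinct $i,j\in J\setminus\{v,w\}$. Fix $k\in J\setminus\{v,w\}$. The edges at $v$, together with $wk$, form a basis of $\bbC^J$. After subtracting a linear function, we may assume that $\psi$ vanishes on this basis. The displayed equations then read $\psi_{ij}=\psi_{wj}=\psi_{wi}$. Taking $j=k$ gives $\psi_{wi}=0$ for all $i$, and hence $\psi=0$. By Lemma \ref{lem_criterion}, $X_S$ is strict-$1$-Du Bois.

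If $d\ge6$, the edges of two disjoint triangles are linearly independent, and half of their sum lies in $M$. So they are not part of a basis of $M$.
\end{proof}

Finally, Corollary \ref{cor_low} and Theorem \ref{thm_isolated} do not extend beyond the toric setting.

\begin{example}
Let $Y$ be the quintic del Pezzo surface, $L=\omega_Y^{-1}$, and $X\subset\bbA^6$ the cone over its anticanonical embedding, with ideal $I$. This is a rational Gorenstein threefold singularity of codimension three, and it is not lci. By \cite[Theorem 3.1]{PS25}, for $i>0$ we have
\[
\Gamma(X,h^i(\uOmega^1_X))=\bigoplus_{k\ge1}\Big(H^i(Y,\Omega^1_Y\otimes L^k)\oplus H^i(Y,L^k)\Big).
\]
This vanishes because $Y$ satisfies Bott vanishing \cite{Tot20}.

The conormal module $I/I^2$ of a Gorenstein ideal of height three in a regular ring is maximal Cohen--Macaulay \cite{Her78}. The conormal sequence of $X$ is therefore left exact, and $\Omega^1_X$ has depth at least two at the vertex. So $\Omega^1_X$ is reflexive. Its map to the torsion-free sheaf $h^0(\uOmega^1_X)$ is an isomorphism away from the vertex, hence everywhere. Since rational singularities are Du Bois, $X$ is strict-$1$-Du Bois.
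\end{example}

We do not know whether arbitrary strict-$1$-Du Bois singularities of a fixed dimension have bounded embedding dimension, even in dimension three.

\end{document}
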